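\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,scale={.75,.75}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fil}{\mathscr{F}}
\newcommand{\gil}{\mathscr{G}}
\newcommand{\hil}{\mathscr{H}}
\newcommand{\Fil}{\widehat{\mathscr{F}}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Leb}{Leb}

\title[Sticky and switching L\'evy processes]{Sticky and switching L\'evy processes as solutions to a Time Change Equation with two drivers}
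\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60G17, 60J50, 65C30}

\begin{document}

\begin{abstract}
Ram\'irez and Uribe Bravo constructed sticky L\'evy processes from a Time Change Equation (TCE). Its solution follows a spectrally positive L\'evy process of unbounded variation while it is positive, and a positive drift otherwise. We replace the two drivers by arbitrary independent L\'evy processes and find a necessary and sufficient condition for path-by-path existence and uniqueness. The condition holds for every second driver as soon as the first has unbounded variation. The solution is explicit, adapted to the time-changed filtration and strong Markov.

We deduce that every sticky extension of a spectrally positive L\'evy process solves such a TCE, and that the stochastic differential equation which switches between the two drivers is well posed in law. We also prove that Euler's method converges and, for the sticky processes of Ram\'irez and Uribe Bravo, find the exact order of its error on the time change.
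\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A diffusion on $[0,\infty)$ can spend a positive amount of time at the origin without resting there on any interval. This sticky behavior appeared in Feller's classification of boundary conditions \cite{Fe}, and It\^o and McKean \cite{IM} built the corresponding paths. The stochastic differential equation (SDE) of sticky Brownian motion has no strong solution \cite{Ch,Wa}. Ram\'irez and Uribe Bravo \cite{RU} showed that a time change equation (TCE) does better. Let $X$ be a spectrally positive L\'evy process (SPLP) of unbounded variation, $z\geq 0$ and $\gamma>0$. Their main theorem states that
\begin{equation}\label{E:RU}
Z_t=z+X_{C_t}+\gamma\int_0^t \I(Z_s=0)\,ds,\qquad C_t=\int_0^t \I(Z_s>0)\,ds
\end{equation}
has a unique solution, which is adapted to the time-changed filtration and is a sticky strong Markov process.

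In this paper both assumptions on $X$ are removed, and the drift becomes a second L\'evy process. Given $z\in\R$ and independent real L\'evy processes $X$ and $Y$ started at $0$, we study
\begin{equation}\label{E:tce}
Z_t=z+X_{C_t}+Y_{A_t},\qquad C_t=\int_0^t \I(Z_s>0)\,ds,\qquad A_t=t-C_t .
\end{equation}
The equation is understood path by path, so that competing solutions need not be adapted or even measurable in $\omega$. Equation \eqref{E:RU} is the case $Y=\gamma\Id$, because under its hypotheses the solutions of both equations are non-negative (see Proposition \ref{P:nonneg}).

Call a L\'evy process \emph{up-regular} if it almost surely enters $(0,\infty)$ immediately, and \emph{down-regular} if it almost surely enters $(-\infty,0)$ immediately. A process which is neither is compound Poisson, a term that includes the zero process here. We say that $Y$ \emph{creeps upwards} if, for some $x>0$, it has positive probability of being equal to $x$ at its first passage time above $x$.

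\begin{definition}\label{D:adm}
The pair $(X,Y)$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $X$ is up-regular and down-regular;
\item $X$ is up-regular but not down-regular, and $Y$ is up-regular;
\item $X$ is down-regular but not up-regular, and $Y$ does not creep upwards;
\item $X$ is compound Poisson, and $Y$ is not up-regular.
\end{enumerate}
\end{definition}

By Rogozin's theorem \cite{Ro}, (a) holds whenever $X$ has unbounded variation. In general, admissibility can be decided from the characteristic triplets through the tests of Bertoin \cite{Be97} for regularity and of Vigon \cite{Vi} for creeping.

Suppose that $X$ and $Y$ are L\'evy processes for filtrations $(\fil_s)$ and $(\gil_u)$, with $\fil_\infty$ independent of $\gil_\infty$. Put $\hil_{s,u}=\bigcap_{\ep>0}\fil_{s+\ep}\vee\gil_{u+\ep}$. A random pair $(S,U)$ is a \emph{stopping point} if $\{S\leq s,U\leq u\}\in\hil_{s,u}$ for all $s,u$. In that case $\hil_{S,U}$ consists of the events $B$ such that $B\cap\{S\leq s,U\leq u\}\in\hil_{s,u}$ for all $s,u$. We write $\ul X_s=\inf_{r\leq s}X_r$ and $\ol Y_u=\sup_{v\leq u}Y_v$.

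\begin{theorem}\label{T:main}
Equation \eqref{E:tce} has, for each $z\in\R$, almost surely exactly one solution if and only if $(X,Y)$ is admissible. More precisely:
\begin{enumerate}[\upshape(i)]
\item If $(X,Y)$ is admissible, the unique solution is given by
\begin{equation}\label{E:formula}
C_t=\int_0^t \I\left(z+\ul X_s+\ol Y_{t-s}>0\right)ds .
\end{equation}
Each $(C_t,A_t)$ is a stopping point. The process $Z$ is adapted to $\Fil_t=\hil_{C_t,A_t}$ and is strong Markov for $(\Fil_{t+})$.
\item Suppose that $(X,Y)$ is not admissible and $z=0$. If $X$ is up-regular, there are almost surely at least two solutions. Otherwise there is almost surely none.
\end{enumerate}
\end{theorem}

If $Y=\gamma\Id$, $(\gil_u)$ is trivial and $(\fil_s)$ is right-continuous, then $\Fil_t=\fil_{C_t}$ is the filtration of \cite{RU}. The simplest case of non-uniqueness is $X=\Id$, $Y=-\Id$. The simplest case of non-existence is $X=-\Id$, $Y=\Id$, which was noted in \cite{RU}. Path variation alone does not decide the matter. For $X=-\Id$ and $z=0$ there is no solution when $Y$ is a Brownian motion, and exactly one when $Y$ is symmetric stable of index less than $2$.

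Apart from \cite{RU}, the closest work is that of Pilipenko and Sarantsev \cite{PS}. They study the switching in \eqref{E:tce} with a gap between the two thresholds. When the first driver has no negative jumps and the second is strictly increasing, they identify the limit as the gap closes with a sticky jump-reflected path. They point out that it is unclear how to treat the problem without a gap for general drivers, and they use it only in special situations, such as step functions. Theorem \ref{T:main} settles that problem for L\'evy drivers. The idea of allocating time between two processes by comparing their running extrema is not new: it is the ``follow the leader'' rule of continuous-time bandits, see Mandelbaum \cite{Ma} and Kaspi and Mandelbaum \cite{KM}. There both clocks may run at once. Equation \eqref{E:tce} forbids this and prescribes which clock runs, and this is how creeping enters the answer. Stopping points for multiparameter TCEs go back to Kurtz, see \cite[Ch.~6]{EK}.

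Theorem \ref{T:main} also has consequences for SDEs. Noba and Yano \cite{NY} glued two spectrally negative processes by excursion theory, and left open existence and uniqueness for the associated switching SDE outside of special cases. Zhou and Wu \cite{ZW} asked about existence, for general drivers, of the refracted L\'evy processes of \cite{KL}; see \cite{NPY} for later work in which the refraction points towards the threshold. For admissible pairs, we prove in Section \ref{S:martingale} that the first equation is well posed in law and that the second has a unique strong solution, whatever the direction of the refraction. We also compute the resolvent.

We now return to sticky processes. Let $X$ be a SPLP which is not a subordinator. Put $\psi(\lambda)=\log\E[e^{-\lambda X_1}]$ and let $\Phi(q)$ be the largest root of $\psi(\lambda)=q$. For a subordinator $Y$, put $\theta(\lambda)=-\log\E[e^{-\lambda Y_1}]$.

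\begin{definition}
A \emph{sticky extension} of $X$ is a conservative \cadlag\ strong Markov process on $[0,\infty)$ with two properties. Started at $z>0$, it has the law of $z+X$ until it hits $0$. Started at $0$, the expected time it spends at $0$ is positive.
\end{definition}

The sticky L\'evy processes of \cite{RU} are the sticky extensions for which $0$ is regular and instantaneous. Equation \eqref{E:RU} produces a one-parameter family of them, and only in unbounded variation. Equation \eqref{E:tce} produces them all.

\begin{theorem}\label{T:sticky}
Let $X$ be a SPLP which is not a subordinator. Let $Y$ be a subordinator, with zero drift if $X$ has bounded variation. Then $(X,Y)$ is admissible, the solutions of \eqref{E:tce} with $z\geq 0$ form a sticky extension of $X$, and
\begin{equation}\label{E:timeatzero}
\int_0^\infty e^{-qt}\,\p(Z_t=0)\,dt=\frac{e^{-\Phi(q)z}}{q+\theta(\Phi(q))},\qquad q>0 .
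\end{equation}
The point $0$ is regular, and it is instantaneous if and only if $Y$ is not compound Poisson. Conversely, every sticky extension of $X$ is equal in law to such a solution, for exactly one law of $Y$.
\end{theorem}

A classification in law of the extensions of $X$ by boundary conditions is already described in \cite[Sections 1 and 3.3]{RU}. The contribution of Theorem \ref{T:sticky} is that each sticky one is the unique solution of a TCE.

Our remaining results concern Euler's method. Let $X^n$ and $Y^n$ be constant on each interval $[k/n,(k+1)/n)$, and let $z_n\in\R$. Start with $C^n_0=A^n_0=0$. On $[k/n,(k+1)/n)$, set
\[
Z^n_t=z_n+X^n(C^n_{k/n})+Y^n(A^n_{k/n}),
\]
and let $C^n$ grow at unit speed if this value is positive. Otherwise let $A^n$ grow at unit speed. The other clock stays still.

\begin{theorem}\label{T:Euler}
Let $(X,Y)$ be admissible, with $X$ not compound Poisson. Suppose that $z_n\to z$ and that $(X^n,Y^n)\to(X,Y)$ in the product of the Skorohod $J_1$ topologies, almost surely or weakly. Then, in the same sense, $C^n\to C$ uniformly on compact sets and $Z^n\to Z$ in the $J_1$ topology.
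\end{theorem}

Case (d) must be excluded. There $C$ vanishes on an initial interval when $z=0$, while for every $z>0$ it equals $\Id$ until the first jump of $X$.

\begin{theorem}\label{T:rate}
Let $X$ and $Y$ be as in Theorem \ref{T:sticky}. Take $z_n=z\geq0$, $X^n_s=X_{\floor{ns}/n}$ and $Y^n_u=Y_{\floor{nu}/n}$, and fix $q>0$. As $n\to\infty$:
\begin{enumerate}[\upshape(i)]
\item $\int_0^\infty e^{-qt}\,\E\left[|C^n_t-C_t|+\left(|Z^n_t-Z_t|^2\wedge 1\right)\right]dt=O(1/\Phi(n))=O(n^{-1/2})$.
\item If $Y$ has positive drift, as in \eqref{E:RU}, then $\int_0^\infty e^{-qt}\,\E|C^n_t-C_t|\,dt\asymp 1/\Phi(n)$.
\item If $X$ is a standard Brownian motion and $Y=\gamma\Id$ with $\gamma>0$, then
\[
\left(\int_0^\infty e^{-qt}\,\E\left[|Z^n_t-Z_t|^2\right]dt\right)^{1/2}\asymp n^{-1/4}.
\]
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants. For a spectrally positive stable driver of index $\alpha\in(1,2]$, the order in (ii) is $n^{-1/\alpha}$. Convergence without a rate was proved for \eqref{E:RU} in \cite[Theorem 2]{RU}, and for strictly increasing second drivers in \cite[Theorem 1]{PS}. Both results require $X$ to have no negative jumps. Other methods for sticky diffusions can be found in \cite{Am,BH,JH}. The related error made by sampling the extremum of a L\'evy process on a grid is studied in \cite{AGP,Iv}.

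Section \ref{S:det} treats \eqref{E:tce} for two fixed \cadlag\ functions. Section \ref{S:EUA} applies this analysis to obtain the classification in Theorem \ref{T:main} and to prove Theorem \ref{T:Euler}. Section \ref{S:Markov} completes the proof of Theorem \ref{T:main}, and Section \ref{S:martingale} deals with the martingale problem and the SDEs. Theorems \ref{T:sticky} and \ref{T:rate} are proved in Sections \ref{S:sticky} and \ref{S:rate}.

\section{Deterministic analysis}\label{S:det}

Let $f,g:[0,\infty)\to\R$ be \cadlag, and consider
\begin{equation}\label{E:det}
h=f\circ c+g\circ a,\qquad c(t)=\int_0^t\I(h(r)>0)\,dr,\qquad a=\Id-c .
\end{equation}
We refer to $c$ or to $h$ as the solution. A \emph{step function} is a \cadlag\ function which is piecewise constant, with finitely many jumps on compact sets. Our first observation is a version of \cite[Proposition 1]{RU}, and its proof also applies to \eqref{E:RU}.

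\begin{proposition}\label{P:nonneg}
If $f$ has no negative jumps, $g$ is non-decreasing and $f(0)+g(0)\geq0$, then every solution $h$ is non-negative.
\end{proposition}

\begin{proof}
Suppose that $h(t)<0$ and let $r=\sup\{v\leq t:h(v)\geq0\}$. Since $h$ has no negative jumps, $h(r)\geq 0$. The function $c$ is constant on $[r,t]$, so $h(t)\geq h(r)$, a contradiction.
\end{proof}

For general $f$ and $g$, define
\[
F(s,u)=\ul f(s)+\ol g(u).
\]
This function is non-increasing in $s$, non-decreasing in $u$, and right-continuous in each variable. Set
\[
c_*(t)=\int_0^t\I(F(s,t-s)>0)\,ds,\qquad c^*(t)=\int_0^t\I(F(s,t-s)\geq0)\,ds .
\]
Both integrands are indicators of initial subintervals of $[0,t]$. Put $a_*=\Id-c_*$ and $h_*=f\circ c_*+g\circ a_*$. Consider also the non-decreasing functions
\[
\tau(s)=\inf\{u\geq 0:F(s,u)>0\},\qquad \sigma(u)=\inf\{s\geq 0:F(s,u)\leq0\},
\]
with values in $[0,\infty]$. The maps $s\mapsto s+\tau(s)$ and $u\mapsto u+\sigma(u)$ are strictly increasing while they are finite. The monotonicity of $F$ therefore gives
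\begin{equation}\label{E:inverse}
c_*(t)=\Leb\{s\geq 0:s+\tau(s)\leq t\},\qquad a_*(t)=\Leb\{u\geq 0:u+\sigma(u)\leq t\}.
\end{equation}
In particular $c_*$ and $a_*$ are non-decreasing. Their sum is $\Id$, so they are $1$-Lipschitz.

\subsection{Comparison and uniqueness}

Let $\Lambda(f)$ be the countable set formed by the values which $\ul f$ takes on its non-degenerate intervals of constancy, together with the values $\ul f(s-)$ at the jump times $s$ of $f$. We call $(f,g)$ \emph{separated} if
\[
\Lambda(f)\cap\Lambda(-g)=\emptyset .
\]
By Fubini's theorem, the planar measure of $\{F=0\}$ is $\sum_\ell\Leb\{\ul f=\ell\}\Leb\{-\ol g=\ell\}$. It vanishes for a separated pair.

\begin{proposition}\label{P:unique}
Every solution of \eqref{E:det} satisfies $c_*\leq c\leq c^*$. If $(f,g)$ is separated, or if $f$ is a step function, then $c=c_*$.
\end{proposition}

\begin{proof}
Let $s+u=t$ with $s,u\geq 0$. Suppose that $F(s,u)>0$ and $c(t)<s$, so that $a(t)>u$. Choose $v\leq u$ with $\ul f(s)+g(v)>0$. By right-continuity there is $\delta\in(0,a(t)-u)$ such that $\ul f(s)+g>0$ on $[v,v+\delta]$. Choose $t_1<t_2\leq t$ with $a(t_1)=v$ and $a(t_2)=v+\delta$. On $[t_1,t_2]$ we have $h\geq\ul f(s)+g\circ a>0$. Hence $a$ is constant there, which is absurd. Thus $F(s,u)>0$ implies $c(t)\geq s$, and $c\geq c_*$ follows.

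Suppose now that $F(s,u)<0$. Then there is $r\leq s$ such that $f+\ol g(u)\leq0$ on $[r,r+\delta]$ for all small $\delta$. If $c(t)>s$, then $a(t)<u$ and, for small $\delta$, the clock $c$ crosses $[r,r+\delta]$ before time $t$. During the crossing $h\leq f\circ c+\ol g(u)\leq0$, which is again absurd. Thus $c(t)\leq s$, and $c\leq c^*$ follows.

If $f$ is a step function, such an $r$ exists as soon as $F(s,u)\leq0$, and the same argument gives $c\leq c_*$. If $(f,g)$ is separated, then $c_*=c^*$ almost everywhere, so the continuous functions $c$ and $c_*$ coincide.
\end{proof}

\subsection{Existence}

It remains to decide whether $c_*$ is a solution. The obstruction is the set
\[
N=\left\{s\geq0:\ \tau(s)<\infty,\quad f(s)=\ul f(s)=-g(\tau(s))\right\}.
\]
At these times $f$ is at its running infimum and $g$ passes the opposite level without overshoot.

\begin{proposition}\label{P:exist}
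Assume that $(f,g)$ is separated, or that $f$ attains its infimum on every interval $[0,s]$. Then $c_*$ solves \eqref{E:det} if and only if $\Leb(N)=0$.
\end{proposition}

\begin{proof}
By \eqref{E:inverse}, the measure $dc_*$ is the image of Lebesgue measure on $\{\tau<\infty\}$ under $s\mapsto s+\tau(s)$. At time $s+\tau(s)$ the pair $(c_*,a_*)$ equals $(s,\tau(s))$, so
\[
h_*(s+\tau(s))=\left[f(s)-\ul f(s)\right]+\left[\ul f(s)+g(\tau(s))\right].
\]
We also have $\tau(s)=\inf\{u:\ul f(s)+g(u)>0\}$, so the second bracket is non-negative by right-continuity. Thus $h_*(s+\tau(s))\geq0$, with equality exactly when $s\in N$.

In the same way, $da_*$ is the image of Lebesgue measure on $\{\sigma<\infty\}$ under $u\mapsto u+\sigma(u)$, and
\[
h_*(u+\sigma(u))=f(\sigma(u))+g(u)\leq f(\sigma(u))+\ol g(u).
\]
We claim that the right-hand side is non-positive for almost every $u$ with $\sigma(u)<\infty$. Suppose first that $f$ attains its infima. Since $F(\sigma(u),u)\leq 0$, there is $r\leq\sigma(u)$ with $f(r)+\ol g(u)\leq0$, and the definition of $\sigma(u)$ forces $r=\sigma(u)$. Suppose next that $(f,g)$ is separated. For almost every $u$ the interval $\{s:F(s,u)=0\}$ has at most one point. For such $u$ we have $\sigma(u)=\inf\{s:f(s)+\ol g(u)<0\}$, and the claim follows by right-continuity.

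Hence $h_*\leq0$ almost everywhere for $da_*$. Since $dt=dc_*+da_*$,
\[
\int_0^t\I(h_*(r)>0)\,dr=\int_0^t\I(h_*(r)>0)\,dc_*(r)=c_*(t)-\Leb\{s\in N:s+\tau(s)\leq t\}.
\]
The last term vanishes for all $t$ if and only if $\Leb(N)=0$.
\end{proof}

\subsection{Approximation}

When $f$ has negative jumps, $c_*$ can be constant on an interval at a value where $f$ jumps. The usual continuity theorem for composition in Skorohod space then does not apply. We follow the individual jumps instead.

\begin{proposition}\label{P:approx}
Let $(f,g)$ be separated, and let $f^n\to f$ and $g^n\to g$ in the $J_1$ topology. Then the associated functions satisfy $c^n_*\to c_*$ uniformly on compact sets and $h^n_*\to h_*$ in the $J_1$ topology.
\end{proposition}

\begin{proof}
We have $F^n(s,u)\to F(s,u)$ whenever $f$ is continuous at $s$ and $g$ is continuous at $u$. As $\{F=0\}$ is null, $c^n_*(t)\to c_*(t)$ for almost every $t$. The Lipschitz bound makes the convergence locally uniform.

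Choose increasing homeomorphisms $\alpha_n,\beta_n$ of $[0,\infty)$ such that $\alpha_n\to\Id$, $\beta_n\to\Id$, $f^n\circ\alpha_n\to f$ and $g^n\circ\beta_n\to g$ locally uniformly. Put $\tilde c^n=\alpha_n^{-1}\circ c^n_*$ and $\tilde a^n=\beta_n^{-1}\circ a^n_*$. These converge locally uniformly to $c_*$ and $a_*$. It is enough to prove that $f\circ\tilde c^n+g\circ\tilde a^n\to h_*$, because its difference with $h^n_*$ tends to $0$ locally uniformly.

By \eqref{E:inverse}, $c_*$ first reaches a value $s>0$ at time $s+\tau(s-)$. For any pair of drivers,
\begin{equation}\label{E:implications}
F(s-,u)>0\ \Longrightarrow\ \tau(s-)\leq u,\qquad F(s-,u)<0\ \Longrightarrow\ \tau(s-)\geq u .
\end{equation}
Let $s$ be a jump time of $f$. By separation, $F(s-,\cdot)$ vanishes at one point at most. It is therefore negative on $[0,\tau(s-))$ and positive on $(\tau(s-),\infty)$. Moreover $F^n(\alpha_n(s)-,u)\to F(s-,u)$ at continuity points $u$ of $g$. Applying \eqref{E:implications} to $(f^n,g^n)$, we get $\tau^n(\alpha_n(s)-)\to\tau(s-)$ in $[0,\infty]$. So the first time $\tilde c^n$ reaches $s$ converges to the first time $c_*$ reaches $s$.

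Symmetrically, let $u$ be a jump time of $g$. Then $F(\cdot,u-)$ is positive on $[0,\sigma(u-))$ and negative on $(\sigma(u-),\infty)$. The first time $\tilde a^n$ reaches $u$ converges to $u+\sigma(u-)$, the first time $a_*$ reaches $u$.

The finite limits so obtained are positive and distinct. This is clear for two jumps of the same function. If $c_*$ first reaches $s$ at the instant when $a_*$ first reaches $u$, then this instant is $s+u$, so $\tau(s-)=u$ and $\sigma(u-)=s$. The first equality gives $F(s-,u-)\leq0$ and the second gives $F(s-,u-)\geq 0$. This contradicts separation.

Finally, fix $\ep>0$ and a time $T$ different from these countably many limits. On $[0,T+1]$, the function $f$ is uniformly within $\ep$ of a continuous function plus a finite sum $\sum_i\Delta f(s_i)\I_{[s_i,\infty)}$, and likewise for $g$. Compose these approximations with $\tilde c^n$ and $\tilde a^n$ and add them. The continuous parts converge uniformly on $[0,T]$. The remaining parts have finitely many jumps of fixed sizes, at times which converge to distinct limits or eventually exceed $T$. The sums therefore converge in the $J_1$ topology of $[0,T]$. Letting $\ep\to0$ finishes the proof.
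\end{proof}

\section{Application to sticky and switching L\'evy processes}

We apply Section \ref{S:det} with $f=z+X$ and $g=Y$, so that $c_*$ is the process \eqref{E:formula}.

\subsection{Existence, uniqueness and approximation}\label{S:EUA}

Two facts from fluctuation theory are needed. First, $X_s-\ul X_s$ has the law of $\ol X_s$ \cite[Proposition VI.3]{Be}. With Blumenthal's zero-one law, this gives
\begin{equation}\label{E:duality}
\begin{aligned}
&\p(X_s=\ul X_s)=0\ \text{ for all }s>0 &&\text{if $X$ is up-regular},\\
&\p(X_s=\ul X_s)\to1\ \text{ as }s\downarrow0 &&\text{otherwise}.
\end{aligned}
\end{equation}
Second, let $\pi(x)$ be the probability that $\inf\{u\geq 0:Y_u>x\}$ is finite and that $Y$ equals $x$ at this time. If $Y$ creeps upwards, then $\pi(x)\to1$ as $x\downarrow0$ \cite[Theorems III.5 and VI.19]{Be}.

Clearly $\pi=0$ on $(-\infty,0)$, and $\pi(0)=1$ if $Y$ is up-regular. If $Y$ is not up-regular, the strong Markov property at the passage time shows that $\pi$ vanishes identically.

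\begin{lemma}\label{L:paths}
\begin{enumerate}[\upshape(i)]
\item If $X$ is down-regular or $Y$ is up-regular, then for each $z$ the pair $(z+X,Y)$ is almost surely separated. If $X$ is down-regular, then for each $x$ the set $\{s:\ul X_s=x\}$ almost surely has at most one point.
\item If $X$ is up-regular, then almost surely $\{s:X_s=\ul X_s\}$ is null and $X$ attains its infimum on every interval $[0,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the compensation formula, a L\'evy process almost surely has no jump in a predictable set of zero Lebesgue measure. We use this twice.

(i) Let $X$ be down-regular, $x\leq0$ and $T=\inf\{s:\ul X_s\leq x\}$. The time $T$ is the increasing limit of the entrance times of $(-\infty,x+1/k)$. By quasi-left-continuity, $X_T\leq x$ on $\{T<\infty\}$. The strong Markov property and down-regularity give $\ul X_s<x$ for all $s>T$. So $\ul X_s$ and $\ul X_{s-}$ can equal $x$ only at $s=T$. In particular $X$ has no jump in the predictable null set $\{s:\ul X_{s-}=x\}$. Hence $\p(x\in\Lambda(X))=0$, and this is trivially true for $x>0$ as well. Since $\Lambda(-Y)$ is countable and independent of $X$, the pair is almost surely separated. If $Y$ is up-regular, apply the same argument to $-Y$.

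(ii) The first assertion follows from \eqref{E:duality} and Fubini's theorem. The predictable set $\{s:X_{s-}=\ul X_{s-}\}$ is then also null, and so contains no jump time. An infimum over $[0,s]$ which is not attained equals $X_{r-}$ for some jump time $r\leq s$, and this $r$ would belong to that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, existence and uniqueness]
By independence, for $\ep\in(0,\infty]$,
\begin{equation}\label{E:N}
\E\left[\Leb(N\cap[0,\ep))\right]=\int_0^\ep\E\left[\pi(-z-\ul X_s);\,X_s=\ul X_s\right]ds .
\end{equation}

Let $(X,Y)$ be admissible. In cases (a), (b) and (c) the pair $(z+X,Y)$ is almost surely separated. In case (d), $X$ is a step function and so attains its infima. By Propositions \ref{P:unique} and \ref{P:exist}, it only remains to check that \eqref{E:N} vanishes. In cases (a) and (b) this follows from \eqref{E:duality}. In case (c), $\pi$ vanishes outside $\{0\}$ and $\{s:\ul X_s=-z\}$ is null. In case (d), $\pi$ vanishes identically.

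Now let $(X,Y)$ be non-admissible and $z=0$. Suppose first that $X$ is not up-regular. Then either $X$ is down-regular and $Y$ creeps upwards, or $X$ is compound Poisson and $Y$ is up-regular. In both situations Propositions \ref{P:unique} and \ref{P:exist} apply, so there is no solution when $\Leb(N)>0$. In both, $\pi(-\ul X_s)\to1$ almost surely as $s\downarrow0$. By \eqref{E:duality} and \eqref{E:N},
\[
\p(\Leb(N)>0)\geq\ep^{-1}\,\E\left[\Leb(N\cap[0,\ep))\right]\longrightarrow1\qquad\text{as }\ep\downarrow0 .
\]

Suppose finally that $X$ is up-regular. Then $X$ is not down-regular and $Y$ is not up-regular. By Lemma \ref{L:paths}(ii) and Proposition \ref{P:exist}, $c_*$ is a solution. It vanishes on an initial interval, because $\ol Y$ does. By the same two results, almost surely, the equation driven by $(X_{r+\cdot},Y)$ has a solution $c^r$ for every rational $r>0$. Choose such an $r$ with $\ul X_r=0$. Then $X_s>0$ for almost every $s\leq r$, by Lemma \ref{L:paths}(ii). The function equal to $t$ for $t\leq r$ and to $r+c^r(t-r)$ for $t>r$ is therefore a second solution.
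\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Euler}]
At grid times both Euler clocks are multiples of $1/n$. It follows that $(Z^n,C^n)$ solves \eqref{E:det} exactly for the step functions $f^n=z_n+X^n$ and $g^n=Y^n$. By Proposition \ref{P:unique},
\begin{equation}\label{E:Eulerformula}
C^n_t=\int_0^t\I\left(z_n+\ul X^n_s+\ol Y^n_{t-s}>0\right)ds .
\end{equation}
The measurable map $(f,g)\mapsto(h_*,c_*)$ is almost surely continuous at $(z+X,Y)$, by Lemma \ref{L:paths}(i) and Proposition \ref{P:approx}. The continuous mapping theorem gives both kinds of convergence.
\end{proof}

\subsection{Measurability and the strong Markov property}\label{S:Markov}

From now on $(X,Y)$ is admissible and $C$ is defined by \eqref{E:formula} for every $\omega$.

\begin{proof}[End of the proof of Theorem \ref{T:main}]
The event $\{C_t\leq s,A_t\leq u\}$ is empty if $s+u<t$, so let $s+u\geq t$. If $s\geq t$, then $C_t\leq s$ always. If $s<t$ and $\ep<t-s$, then $C_t\leq s$ exactly when $F(r,t-r)\leq0$ for all rational $r\in(s,s+\ep)$. This involves $X$ up to time $s+\ep$ and $Y$ up to time $t-s\leq u$. Hence $\{C_t\leq s\}\in\hil_{s,u}$. Similarly, for $u<t$ and $\ep<t-u$, we have $A_t\leq u$ exactly when $F(t-v,v)>0$ for all rational $v\in(u,u+\ep)$. Hence $\{A_t\leq u\}\in\hil_{s,u}$.

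Thus $(C_t,A_t)$ is a stopping point. These points increase with $t$, so $(\Fil_t)$ is a filtration. As for ordinary stopping times, right-continuity of the paths makes $C_t$, $X_{C_t}$ and $Y_{A_t}$ measurable for $\Fil_t$.

Let $T$ be a finite $(\Fil_{t+})$-stopping time, and put
\[
\tilde X=X_{C_T+\cdot}-X_{C_T},\qquad\tilde Y=Y_{A_T+\cdot}-Y_{A_T}.
\]
We claim that
\begin{equation}\label{E:restart}
(\tilde X,\tilde Y)\text{ is independent of }\Fil_{T+}\text{ and has the law of }(X,Y).
\end{equation}
Let $B\in\Fil_{T+}$. The clocks are continuous and non-decreasing, so
\[
B\cap\{C_T<s,A_T<u\}=\bigcup_{t\in\mathbb{Q}_+}B\cap\{T<t\}\cap\{C_t<s,A_t<u\}\in\hil_{s,u}.
\]
Let $S_k=(\floor{kC_T}+1)/k$ and $U_k=(\floor{kA_T}+1)/k$. Taking differences of the events above gives $B\cap\{S_k=s,U_k=u\}\in\hil_{s,u}$. For fixed $(s,u)$, the pair $(X_{s+\cdot}-X_s,Y_{u+\cdot}-Y_u)$ is independent of $\hil_{s,u}$ and has the law of $(X,Y)$. Summing over the values of $(S_k,U_k)$, the increments after $(S_k,U_k)$ are independent of $B$ and have that law. Claim \eqref{E:restart} follows by right-continuity as $k\to\infty$.

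The process $Z_{T+\cdot}$ solves \eqref{E:tce} with initial point $Z_T$ and drivers $(\tilde X,\tilde Y)$. By \eqref{E:restart}, Lemma \ref{L:paths}(i) and conditioning on $Z_T$, almost surely the pair $(Z_T+\tilde X,\tilde Y)$ is separated or $\tilde X$ is a step function. Proposition \ref{P:unique} then shows that $Z_{T+\cdot}$ is the measurable functional $h_*$ of this pair. By \eqref{E:restart}, its conditional law given $\Fil_{T+}$ is that of the solution started at $Z_T$.
\end{proof}

\subsection{Martingales and the law of the solution}\label{S:martingale}

Let $\mathcal{L}_X$ and $\mathcal{L}_Y$ be the generators of the drivers. For $\varphi\in C^2_b(\R)$, define
\[
\mathcal{L}\varphi(x)=\I(x>0)\,\mathcal{L}_X\varphi(x)+\I(x\leq0)\,\mathcal{L}_Y\varphi(x).
\]
A \cadlag\ process $U$ \emph{solves the martingale problem} if $\varphi(U_t)-\int_0^t\mathcal{L}\varphi(U_s)\,ds$ is a martingale for all such $\varphi$. It is equivalent to require this only for $\varphi(x)=e^{i\xi x}$, $\xi\in\R$ \cite[Theorem II.2.42]{JS}.

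Write $\E[e^{i\xi X_s}]=e^{-s\Psi_X(\xi)}$. Let $\ee_q$ and $\ee'_q$ be exponential variables of rate $q$, independent of each other and of everything else. Let $\phi^+_X$ and $\phi^-_X$ be the characteristic functions of $\ol X_{\ee_q}$ and $\ul X_{\ee_q}$, and use the same notation for $Y$. The Wiener--Hopf factorization \cite[Ch.~VI]{Be}, \cite[Section 45]{Sa} states that
\[
q/(q+\Psi_X)=\phi^+_X\phi^-_X,
\]
and that $\lambda\mapsto1/\phi^\pm_X(\pm i\lambda)$ are Laplace exponents of killed subordinators. (In the compound Poisson case this is the factorization for random walks.) In particular, $1/\phi^+_X$ is continuous and $O(1+|\xi|)$ on the closed upper half-plane, and holomorphic in its interior. The same holds for $1/\phi^-_X$ on the lower half-plane. The uniqueness argument below is a continuous-time counterpart of Kemperman's Wiener--Hopf analysis of oscillating random walks \cite{Ke}.

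\begin{proposition}\label{P:mp}
Let $(X,Y)$ be admissible. Then $Z$ is, in law, the unique solution of the martingale problem started at $z$. With $W=z+\ul X_{\ee_q}+\ol Y_{\ee'_q}$,
\begin{equation}\label{E:resolvent}
\E\left[e^{i\xi Z_{\ee_q}}\right]=\frac{\phi^+_X(\xi)}{\phi^+_Y(\xi)}\,\E\left[e^{i\xi W};W>0\right]+\frac{\phi^-_Y(\xi)}{\phi^-_X(\xi)}\,\E\left[e^{i\xi W};W\leq0\right].
\end{equation}
\end{proposition}

\begin{proof}
Let $M_{s,u}=\exp(i\xi(z+X_s+Y_u)+s\Psi_X(\xi)+u\Psi_Y(\xi))$. For $t\leq t'$, property \eqref{E:restart} gives $\E[M_{t',t'}\mid\Fil_{t+}]=M_{C_t,A_t}$. Hence $M_{C_t,A_t}$ is a martingale. We have
\[
e^{i\xi Z_t}=M_{C_t,A_t}\exp(-C_t\Psi_X(\xi)-A_t\Psi_Y(\xi)),
\]
and both factors are bounded on compact time intervals. Integration by parts shows that $Z$ solves the martingale problem.

Let $U$ be any solution, with an arbitrary initial law. Define $W$ with $z$ replaced by an independent copy of $U_0$. Put
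\[
u_+(\xi)=\E\left[e^{i\xi U_{\ee_q}};U_{\ee_q}>0\right],\qquad u_-(\xi)=\E\left[e^{i\xi U_{\ee_q}};U_{\ee_q}\leq0\right],
\]
and define $w_\pm$ from $W$ in the same way. Take expectations in the martingale problem and integrate against $qe^{-qt}\,dt$. This gives
\[
\frac{q+\Psi_X}{q}\,u_++\frac{q+\Psi_Y}{q}\,u_-=\E\left[e^{i\xi U_0}\right].
\]
After multiplication by $\phi^-_X\phi^+_Y$, the right-hand side becomes $w_++w_-$. Thus, on the real line,
\[
\frac{\phi^+_Y}{\phi^+_X}\,u_+-w_+=w_--\frac{\phi^-_X}{\phi^-_Y}\,u_- .
\]
The left side extends to the closed upper half-plane and the right side to the lower one. Both extensions are continuous, holomorphic in the interior, and $O(1+|\xi|)$. By the theorems of Morera and Liouville, they equal an affine function $\kappa_0+\kappa_1\xi$.

Take $\xi=i\lambda$ with $\lambda\to\infty$. Then $u_+$ and $w_+$ tend to $0$, so the left side is $o(\lambda)$ and $\kappa_1=0$. Furthermore,
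\[
\kappa_0=\lim_{\lambda\to\infty}\frac{\phi^+_Y(i\lambda)\,u_+(i\lambda)}{\phi^+_X(i\lambda)}\geq0 .
\]
In case (d), $\phi^+_X(i\lambda)\geq\p(\ol X_{\ee_q}=0)>0$, so $\kappa_0=0$. In the other cases, the right side at $\xi=-i\lambda$ gives $\kappa_0\leq w_-(-i\lambda)$, which tends to $\p(W=0)$. This probability is zero by Lemma \ref{L:paths}(i), since $\{F=0\}$ is null for a separated pair.

Both sides therefore vanish, and this proves \eqref{E:resolvent}. As $q$ is arbitrary, the initial law determines all one-dimensional distributions of $U$. When this holds for every initial law, the martingale problem has at most one solution in law \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK}.
\end{proof}

\begin{corollary}\label{C:sde}
Let $(X,Y)$ be admissible.
\begin{enumerate}[\upshape(i)]
\item The switching equation
\[
U_t=z+\int_0^t\I(U_{s-}>0)\,dX_s+\int_0^t\I(U_{s-}\leq0)\,dY_s
\]
has a weak solution, and every weak solution has the law of $Z$.
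\item If $Y$ has the law of $X+\delta\Id$ for some $\delta\in\R$, then the refraction equation
\[
U_t=z+X_t+\delta\int_0^t\I(U_s\leq0)\,ds
\]
has a pathwise unique strong solution, with the law of $Z$. This applies to every $X$ of unbounded variation and every $\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By It\^o's formula, a weak solution of either equation solves the martingale problem, and so has the law of $Z$. Conversely, for L\'evy-driven SDEs with bounded measurable coefficients, every solution of the martingale problem has the law of a weak solution \cite{Ku11}. This proves (i), and weak existence in (ii).

For pathwise uniqueness we use the classical device of taking a maximum, as in \cite{ZX}. Let $U$ and $U'$ solve the refraction equation with the same driver and filtration. Their difference is Lipschitz, so the chain rule shows that $U\vee U'=U'+(U-U')^+$ is also a solution. The three processes have the same law, hence $U=U'$. Weak existence and pathwise uniqueness imply strong existence, by the Yamada--Watanabe theorem \cite{Ku14}.
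\end{proof}

Strong existence in (i) is false in general, because the SDE of sticky Brownian motion is a special case. After changing $U$ into $-U$, part (i) covers all the pairs treated in \cite{NY}. Indeed, their upper driver is spectrally negative with no Gaussian component, and so does not creep downwards.

Formula \eqref{E:formula} also gives the law of the occupation time. It implies
\[
1-e^{-pA_t}=\int_0^tpe^{-pu}\,\I\left(z+\ul X_{t-u}+\ol Y_u\leq0\right)du,\qquad p>0,
\]
and hence
\[
1-\E\left[e^{-pA_{\ee_q}}\right]=\frac{p}{p+q}\,\p\left(z+\ul X_{\ee_q}+\ol Y_{\ee'_{p+q}}\leq0\right).
\]
Wu and Zhou \cite[(3.27)]{WZ} found the Laplace transform in $z$ of this identity for refracted jump diffusions whose jumps have rational transforms. They conjectured that an identity of this kind holds for general refracted L\'evy processes.

\subsection{Stickiness}\label{S:sticky}

In the rest of the paper $X$ is a SPLP which is not a subordinator, and $T_x=\inf\{s\geq0:X_s\leq-x\}$ for $x\geq0$. We use the following facts from \cite[Ch.~VII]{Be}. We have $\E[e^{-qT_x}]=e^{-\Phi(q)x}$, the function $\Phi$ is concave, and $\psi(\lambda)=O(\lambda^2)$ as $\lambda\to\infty$. The process $X$ is down-regular. If it has unbounded variation, it is up-regular and $\psi(\lambda)/\lambda\to\infty$. Otherwise it is not up-regular and $\psi(\lambda)=O(\lambda)$.

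\begin{proof}[Proof of Theorem \ref{T:sticky}]
A subordinator creeps upwards if and only if its drift is positive \cite[Theorems III.4 and III.5]{Be}. So $(X,Y)$ satisfies (a) or (c). For $z\geq0$ the solution is non-negative by Proposition \ref{P:nonneg}, is strong Markov by Theorem \ref{T:main}, and equals $z+X$ until it hits $0$. In \eqref{E:inverse} we have $\sigma(u)=T_{z+Y_u}$, so
\[
\int_0^\infty e^{-qt}\,\I(Z_t=0)\,dt=\int_0^\infty e^{-qt}\,dA_t=\int_0^\infty e^{-qu-qT_{z+Y_u}}\,du .
\]
Taking expectations gives \eqref{E:timeatzero}.

Let $z=0$ and $t>0$. Since $\ul X_s<0$ for all $s>0$, the integrand in \eqref{E:formula} vanishes for $s$ near $t$. Thus $A_t>0$ for all $t>0$, and $0$ is regular. If $Y$ is not compound Poisson, then $Y_u>0$ for all $u>0$, and the integrand equals $1$ for $s$ near $0$. Thus $C_t>0$ for all $t>0$, and $0$ is instantaneous. If $Y$ is compound Poisson, $Z$ stays at $0$ until the first jump of $Y$.

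Conversely, let $U$ be a sticky extension, with resolvent kernel $R_q$. Put $\rho_q=R_q(0,\cdot)$, let $\hat\rho_q$ be its Laplace transform, and let $k(q)=\rho_q(\{0\})>0$. The strong Markov property gives $R_q(x,\{0\})=e^{-\Phi(q)x}k(q)$. The resolvent equation $R_q-R_p=(p-q)R_pR_q$, evaluated at $(0,\{0\})$, then reads
\begin{equation}\label{E:k}
(p-q)\,\hat\rho_p(\Phi(q))=1-k(p)/k(q).
\end{equation}
So the function $k$ determines each $\rho_p$. By the strong Markov property at the hitting time of $0$, it determines the resolvent, and hence the law of $U$. In view of \eqref{E:timeatzero}, it suffices to show that $1/k(q)=q+\theta(\Phi(q))$ for the exponent $\theta$ of a subordinator allowed in the statement. Such a $\theta$ is unique by analyticity.

By the Markov property,
\[
k(q)\,pk(p)=\E_0\left[\int_0^\infty e^{-qt}\,\I(U_t=0)\int_0^\infty pe^{-ps}\,\I(U_{t+s}=0)\,ds\,dt\right].
\]
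Lebesgue's density theorem and dominated convergence show that this tends to $k(q)$ as $p\to\infty$. Hence $pk(p)\to1$. Define $\theta_p(\lambda)=p^2\int(1-e^{-\lambda x})\,\rho_p(dx)$. Since $\rho_p$ has mass $1/p$, equation \eqref{E:k} gives
\[
\theta_p(\Phi(q))=\frac{p}{p-q}\left(\frac{pk(p)}{k(q)}-q\right)\longrightarrow\frac1{k(q)}-q .
\]
The masses of the measures $p^2(1-e^{-x})\rho_p(dx)$ therefore stay bounded as $p\to\infty$. Along a subsequence these measures converge weakly on $[0,\infty]$. Then $\theta_p$ converges on $(0,\infty)$ to a function
\[
\theta(\lambda)=\kappa+\gamma\lambda+\int_{(0,\infty)}(1-e^{-\lambda x})\,\nu(dx),\qquad\kappa,\gamma\geq0,
\]
which satisfies $1/k(q)=q+\theta(\Phi(q))$. Equation \eqref{E:k} becomes
\[
(p-\psi(\lambda))\,\hat\rho_p(\lambda)=1-k(p)\left(\psi(\lambda)+\theta(\lambda)\right)
\]
for $\lambda>\Phi(0)$, and by analyticity for all $\lambda>0$. Letting $\lambda\downarrow0$ gives $\kappa=0$, so $\theta$ is the exponent of a subordinator without killing. Now divide by $\psi(\lambda)$ and let $\lambda\to\infty$. Since $\hat\rho_p(\lambda)\to k(p)$, we get $\theta(\lambda)/\psi(\lambda)\to0$. If $X$ has bounded variation, this forces $\gamma=0$.
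\end{proof}

Proposition \ref{P:mp} identifies the boundary condition. Suppose that $Y$ has drift $\gamma$ and L\'evy measure $\nu$, and that $\varphi\in C_b^2$ satisfies the Feller--Wentzell condition
\[
\mathcal{L}_X\varphi(0)=\gamma\varphi'(0)+\int(\varphi(x)-\varphi(0))\,\nu(dx).
\]
Then $\varphi(Z_t)-\int_0^t\mathcal{L}_X\varphi(Z_s)\,ds$ is a martingale. For $\nu=0$ this is \cite[Proposition 5]{RU}.

\subsection{The rate of convergence}\label{S:rate}

Formula \eqref{E:Eulerformula} reduces the Euler error to the delay with which a grid detects a first passage. We estimate this delay in two lemmas.

\begin{lemma}\label{L:PZ}
For all small $t>0$, $\ \p\left(X_t\leq-\dfrac{1}{2\Phi(1/t)}\right)\geq e^{-7}$.
\end{lemma}

\begin{proof}
By the L\'evy--Khintchine formula $\psi'''\leq0$, so $\psi'$ is concave. Fix $\lambda_0>\Phi(0)$, so that $\psi'(\lambda_0)>0$. For $\lambda\geq2\lambda_0$, concavity gives
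\[
\psi'(\lambda)\geq\frac{\lambda-\lambda_0}{2\lambda-\lambda_0}\,\psi'(2\lambda)\geq\frac13\,\psi'(2\lambda).
\]
Integrating, $\psi(2\lambda)\leq6\psi(\lambda)+\psi(4\lambda_0)\leq7\psi(\lambda)$ for large $\lambda$. Let $V=e^{-\Phi(1/t)X_t}$. Then $\E[V]=e$ and, for small $t$, $\E[V^2]\leq e^7$. The Cauchy--Schwarz inequality gives $\p(V\geq\sqrt e)\geq(e-\sqrt e)^2e^{-7}\geq e^{-7}$.
\end{proof}

Let $T^n_x$ be the first multiple of $1/n$ at which $X\leq-x$. Put
\[
\Delta_n(x)=\E\left[e^{-qT_x}-e^{-qT^n_x}\right],\qquad r_n(s)=\lceil ns\rceil/n-s .
\]

\begin{lemma}\label{L:delay}
There is a constant $K$ such that, for all large $n$ and all $x\geq0$,
\[
\frac1{K\Phi(n)}\,\E\left[e^{-qT_x};\ r_n(T_x)\geq\frac1{2n}\right]\leq\Delta_n(x)\leq\frac K{\Phi(n)} .
\]
\end{lemma}

\begin{proof}
The case $x=0$ is trivial, so let $x>0$. Put $\beta=\Phi(q)$. Under the change of measure given by the martingale $e^{-\beta X_s-qs}$, the process $X$ has mean $-\psi'(\beta)<0$, and so $T^n_x$ is almost surely finite. Let $J=-x-X_{T^n_x}\geq0$ on $\{T^n_x<\infty\}$. It follows that $\E[e^{-qT^n_x+\beta J};T^n_x<\infty]=e^{-\beta x}=\E[e^{-qT_x}]$, that is,
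\begin{equation}\label{E:overshoot}
\Delta_n(x)=\E\left[e^{-qT^n_x}(e^{\beta J}-1);\ T^n_x<\infty\right].
\end{equation}
Define $G(r)=\E[(e^{-\beta X_r}-1)^+]$ and $H(r)=\p(X_r\leq0)$. Let $n$ be large and $0\leq r\leq1/n$. Lemma \ref{L:PZ} gives $H(r)\geq e^{-7}$. By convexity, $e^{\beta w}-1\leq(\beta/\lambda)(e^{\lambda w}-1)$ for $w\geq0$ and $\lambda\geq\beta$. With $\lambda=\Phi(n)$, this gives $G(r)\leq e\beta/\Phi(n)$. Therefore
\[
G(r)\leq e^8\beta\,H(r)/\Phi(n).
\]

For $k\geq0$, let $S_k=\inf\{s\geq k/n:X_s\leq-x\}$ and $B_k=\{T^n_x>k/n,\ S_k\leq(k+1)/n\}$. On $B_k$ we have $S_k>k/n$ and $X_{S_k}=-x$, because $X$ has no negative jumps. Moreover, $T^n_x=(k+1)/n$ if and only if $B_k$ occurs and $X_{(k+1)/n}\leq X_{S_k}$. The strong Markov property at $S_k$ and \eqref{E:overshoot} give
\begin{align*}
\Delta_n(x)&=\sum_{k\geq0}e^{-q(k+1)/n}\,\E\left[G(r_n(S_k));B_k\right],\\
\E\left[e^{-qT^n_x}\right]&=\sum_{k\geq0}e^{-q(k+1)/n}\,\E\left[H(r_n(S_k));B_k\right].
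\end{align*}
Comparing the two sums yields $\Delta_n(x)\leq e^8\beta/\Phi(n)$.

For the lower bound, note that on $\{k/n<T_x\leq(k+1)/n\}$ the event $B_k$ occurs and $S_k=T_x$. Hence $\Delta_n(x)\geq e^{-q/n}\,\E[e^{-qT_x}G(r_n(T_x));T_x<\infty]$. If $1/(2n)\leq r\leq1/n$, then Lemma \ref{L:PZ} and the concavity of $\Phi$ give
\[
G(r)\geq\frac{e^{-7}\beta}{2\Phi(2n)}\geq\frac{e^{-7}\beta}{4\Phi(n)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Let $\tilde C^n_t=\int_0^t\I(z+\ul X^n_s+Y_{t-s}>0)\,ds$. This is the function $c_*$ of the pair $(z+X^n,Y)$, so it is $1$-Lipschitz. Since $\ul X^n\geq\ul X$, we have $\tilde C^n\geq C$. We also have $Y^n\leq Y$, and $Y^n_u\geq Y_{u-1/n}$ for $u\geq1/n$. By \eqref{E:Eulerformula}, $\tilde C^n_{(t-1/n)^+}\leq C^n_t\leq\tilde C^n_t$, and so
\begin{equation}\label{E:tilde}
|C^n_t-\tilde C^n_t|\leq1/n .
\end{equation}
Now $\tilde C^n_t-C_t=\int_0^t\I(T_{z+Y_{t-s}}\leq s<T^n_{z+Y_{t-s}})\,ds$. The change of variable $u=t-s$ and independence give
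\begin{equation}\label{E:error}
\int_0^\infty e^{-qt}\,\E\left[\tilde C^n_t-C_t\right]dt=\frac1q\int_0^\infty e^{-qu}\,\E\left[\Delta_n(z+Y_u)\right]du .
\end{equation}

(i) The bound for $C^n-C$ follows from \eqref{E:tilde}, \eqref{E:error} and Lemma \ref{L:delay}, because $\Phi(n)=O(n)$. The bound $1/\Phi(n)=O(n^{-1/2})$ follows from $\psi(\lambda)=O(\lambda^2)$.

Fix $t$ and write $Z^n_t=z+X_S+Y_U$, where $S=C^n_{\floor{nt}/n}$ and $U=A^n_{\floor{nt}/n}$. Both $|S-C_t|$ and $|U-A_t|$ differ from $|C^n_t-C_t|$ by at most $1/n$. The argument of Section \ref{S:Markov} shows that $S$ and $C_t$ are bounded stopping times for the right-continuous filtration generated by $X$ and the whole path of $Y$. In this filtration $X$ is a L\'evy process. Apply Dynkin's formula to $\varphi(x)=1-e^{-x^2}$ and to the increments of $X$ after $S\wedge C_t$. Since $x^2\wedge1\leq2\varphi(x)$, we get
\[
\E\left[|X_S-X_{C_t}|^2\wedge1\right]\leq2\|\mathcal{L}_X\varphi\|_\infty\,\E|S-C_t| .
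\]
The same argument applies to $Y_U-Y_{A_t}$. So $\E[|Z^n_t-Z_t|^2\wedge1]$ is at most a constant times $\E|C^n_t-C_t|+1/n$, and (i) follows.

(ii) Let $\gamma>0$ be the drift of $Y$. Consider the finite non-zero measure on $[0,\infty)$ given by
\[
\mu(ds)=e^{-qs}\int_0^\infty e^{-qu}\,\p(T_{z+Y_u}\in ds)\,du .
\]
By Lemma \ref{L:delay}, the quantity \eqref{E:error} is at least $\mu\{s:r_n(s)\geq1/(2n)\}/(qK\Phi(n))$. Because of the drift, $\int_0^\infty\p(z+Y_u\in dx)\,du\leq dx/\gamma$. Kendall's identity \cite[Corollary VII.3]{Be} states that $s\,\p(T_x\in ds)\,dx=x\,\p(-X_s\in dx)\,ds$ for $s,x>0$. Together, these show that $\mu$ is absolutely continuous.

The indicator of $\{r_n\geq1/(2n)\}$ has period $1/n$ and mean $1/2$. By the Riemann--Lebesgue lemma for periodic functions, its integral for $\mu$ tends to $\mu([0,\infty))/2>0$. Finally, $X$ has unbounded variation because $\gamma>0$. So $1/n=o(1/\Phi(n))$, and the error \eqref{E:tilde} is negligible.

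(iii) Here $\Phi(n)=\sqrt{2n}$ and $Z^n_t-Z_t=(X_S-X_{C_t})+\gamma(U-A_t)$. Optional stopping gives $\E[(X_S-X_{C_t})^2]=\E|S-C_t|$. By (ii), the first term has norm of exact order $n^{-1/4}$ in $L^2(e^{-qt}dt\otimes\p)$.

Let $\eta=\sup_{s\leq t}|X^n_s-X_s|$. The function $s\mapsto z+\ul X_s+\gamma(t-s)$ decreases at rate at least $\gamma$, so $\tilde C^n_t-C_t\leq\eta/\gamma$. Hence $|U-A_t|\leq\eta/\gamma+2/n$. Doob's inequality on each grid interval gives $\E[\eta^8]=O((1+nt)n^{-4})$, and so $\E[\eta^2]=O((1+t)n^{-3/4})$. The second term thus has norm $O(n^{-3/8})$, which is negligible.
\end{proof}

\end{document}
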